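\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\vac}{{\mathbf 1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\title{\Large The automorphism groups of permutation orbifolds\\
of vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

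\begin{document}
\maketitle

\begin{abstract}
In this article, we classify the automorphisms of the permutation orbifold $(V^{\otimes n})^G$ for every strongly rational vertex operator algebra $V$ and every transitive group $G$ of degree $n$.
They are all induced from $V^{\otimes n}$ unless $V$ is the even part of a free fermion superalgebra or the lattice vertex operator algebra of type $A_1$, $A_2$ or $E_8$.
In these cases we find all the extra automorphisms.
As an application, we show that for given $n$ the orbifold determines both $V$ and $G$.
\end{abstract}

\section*{Introduction}
Let $V$ be a strongly rational vertex operator algebra (VOA) and let $G$ be a transitive subgroup of the symmetric group $S_n$.
The fixed-point subVOA $(V^{\otimes n})^G$ is called a permutation orbifold.
Its modules have been studied at length (see \cite{Ba,BDM}).
As far as we know, however, its automorphism group has been found only in special cases, even for $n=2$.
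Our aim is to determine this group for all $V$ and $G$.

Let $\Gamma$ be a finite automorphism group of a simple VOA $U$.
Then $N_{\Aut(U)}(\Gamma)/\Gamma$ is a subgroup of $\Aut(U^\Gamma)$, and automorphisms outside it are called {\it extra}.
The basic problem is to decide when they exist (cf.\ the introduction of \cite{LS}).
It was solved for the orbifolds $V_L^+$ of lattice VOAs in \cite{DG,Sh1,Sh2}, and for rootless lattices with a fixed-point free isometry of prime order in \cite{LS}.
Recently it was shown in \cite{CDLR} that there are no extra automorphisms if $U$ is holomorphic and $\Gamma$ has no non-trivial abelian normal subgroup with trivial anomaly.
This covers $(V^{\otimes n})^{S_n}$ for holomorphic $V$ and $n\ge5$, but it applies neither to non-holomorphic $V$ nor to $n=2$.

\medskip

Our main result (Theorem \ref{Tmain}) states that $(V^{\otimes n})^G$ has extra automorphisms if and only if one of the following holds.
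\begin{enumerate}[(a)]
\item $V$ is the even part $F_e^+$ of the superalgebra of $e\ge1$ free fermions or $V\cong V_{E_8}$, and $G$ is a wreath product $\Z_2\wr K$.
\item $V\cong V_{A_2}$ and $G$ is a wreath product $\Z_3\wr K$.
\item $V\cong V_{A_1}$ and $G$ has a linked pairing in the sense of Section \ref{Sextra}.
\end{enumerate}
In each case we give the index of the subgroup of induced automorphisms and construct coset representatives.
The subgroup itself is described in Proposition \ref{Pnorm}.
In particular $\Aut((V^{\otimes n})^{S_n})\cong\Aut(V)$ for all $V$ and all $n\ge3$.
We also prove that two permutation orbifolds of the same degree are isomorphic only if the VOAs are isomorphic and the groups are conjugate (Theorem \ref{Tiso}).
No unitarity or positivity is assumed.
For non-solvable groups we rely on Riesen's recent theorem that finite orbifolds preserve strong rationality \cite{Ri}.

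\medskip

Let us outline the proof.
We use the technique of \cite{Sh1,Sh2}: the induced automorphisms form the stabilizer of a module, and its orbit is bounded by comparing spaces of low weight, separately for twisted and untwisted modules.
Since $V$ is arbitrary, no list of modules is available.
Instead, we first show that two presentations of a VOA as a permutation orbifold differ only by simple currents.
The twisted case then leads to $V_{E_8}$.
In the untwisted case $V$ must have a simple current of conformal weight at most $1$.
Its four-point function is given by a polynomial of small degree, and this forces $V$ to contain free fermions or a lattice VOA of type $A$.
Finally we show that their commutant is trivial.

\medskip

All VOAs are defined over $\C$, and the VOAs $V,W$ from which we form permutation orbifolds are assumed to be different from $\C\vac$.
We write $\Omega_n=\{1,\dots,n\}$ and $\Z_\ell=\Z/\ell\Z$.
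For a module $M$, we denote by $M^*$ its contragredient, by $\ch_M(q)$ the trace of $q^{L(0)}$, and by $M\circ g$ its conjugate under an automorphism $g$.
The lowest weight of an irreducible module $M$ is denoted by $h(M)$, and the corresponding weight space is called the top space.
The eigenspaces of the flip on $M\otimes M$ are denoted by $(M\otimes M)^\pm$.
We write $o(a)$ for the weight-preserving mode of a vector $a$.

\section{Preliminaries}
In this section, we collect the known results that we use and construct the extra automorphisms.

\subsection{Orbifolds of strongly rational VOAs}
A VOA is {\it strongly rational} if it is simple, self-contragredient, rational, $C_2$-cofinite and of CFT type.
Its modules form a modular tensor category under the fusion product $\boxtimes$ (\cite{Hu2}).
The invertible objects are called {\it simple currents}.
Two modules {\it centralize} each other if their double braiding is trivial.
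For a finite subgroup $\Gamma$ of $\Aut(U)$, let $\E_U$ be the category of $U^\Gamma$-modules all of whose irreducible constituents occur in $U$.

\begin{pro}\label{Porb}
Let $U$ be a strongly rational VOA and let $\Gamma$ be a finite subgroup of $\Aut(U)$.
\begin{enumerate}[{\rm(1)}]
\item {\rm(\cite[Theorem 1.4]{Ri}; \cite{Mi,CM} for solvable $\Gamma$)} The VOA $U^\Gamma$ is strongly rational.
\item {\rm\cite{DLM,Mc1}} The functor $M\mapsto\Hom_\Gamma(M^*,U)$ is a braided tensor equivalence from $\Rep\Gamma$ onto $\E_U$.
\item {\rm\cite[Proposition 3.1, Theorem 4.1]{CDLR}} The pointwise stabilizer of $U^\Gamma$ in $\Aut(U)$ is $\Gamma$.
If $(U',\Gamma')$ is another such pair with $U^\Gamma=(U')^{\Gamma'}$ and $\E_U=\E_{U'}$, then the identity extends to an isomorphism $U\to U'$ carrying $\Gamma$ to $\Gamma'$.
\item {\rm\cite{Mc2}} The direct sums of $g$-twisted $U$-modules, $g\in\Gamma$, form a braided $\Gamma$-crossed fusion category.
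The induction $\Ind X=U\boxtimes X$ of $U^\Gamma$-modules is a tensor functor to this category, left adjoint to restriction.
The isomorphism class of $\Ind X$ is $\Gamma$-stable, and $\Ind X$ is untwisted if and only if $X$ centralizes $U$.
\end{enumerate}
\end{pro}

By (2), the category $\E_U$ and the isomorphism class of the $U^\Gamma$-module $U$ determine each other.

Now let $V$ be strongly rational and let $G$ be a transitive subgroup of $S_n$.
Set
$$U=V^{\otimes n},\qquad A=U^G,\qquad H_{V,G}=N_{\Aut(U)}(G)/G.$$
Let $Q_{V,G}$ be the orbit of the isomorphism class of the $A$-module $U$ under $\Aut(A)$.
Proposition \ref{Porb} (3) gives the following.

\begin{lem}\label{Lstab}
{\rm(cf.\ \cite{Sh1}, \cite[Corollary 4.5]{CDLR})}
The stabilizer in $\Aut(A)$ of the class of $U$ is $H_{V,G}$.
Hence $|\Aut(A):H_{V,G}|=|Q_{V,G}|$.
\end{lem}

The irreducible $U$-modules are the tensor products of $n$ irreducible $V$-modules, and their fusion products are computed factorwise.
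We need explicit twisted modules only when $V$ is holomorphic.

\begin{lem}\label{LBDM}
Let $V$ be holomorphic of central charge $c$.
\begin{enumerate}[{\rm(1)}]
\item {\rm\cite{Zh,DM2}} The number $c$ is a positive multiple of $8$, and $V$ is a lattice VOA if $c\le16$.
If $V_1=0$ and $c=24$ or $32$, then $\dim V_2=196884$ or $139504$ respectively.
\item {\rm\cite{BDM}} For $g\in S_n$ there is a unique irreducible $g$-twisted $U$-module $T_g$.
Its graded dimension is $\prod_\ell q^{c(\ell-1/\ell)/24}\ch_V(q^{1/\ell})$, where $\ell$ runs over the lengths of the cycles of $g$.
\end{enumerate}
\end{lem}

\subsection{Weight one subspaces and free fermions}
We equip the Lie algebra $V_1$ with the form given by $(a|b)\vac=a_{(1)}b$.

\begin{pro}\label{PLie}
{\rm\cite{DM1,DM3,Ma}}
Let $V$ be strongly rational.
Then $V_1$ is reductive and its form is non-degenerate.
Each simple ideal generates a simple affine VOA of positive integral level.
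Each Cartan subalgebra is spanned by a positive-definite even lattice $\Lambda$ such that $V_\Lambda\subset V$.
\end{pro}

Let $F_e=F_e^+\oplus F_e^-$ be the vertex operator superalgebra generated by an $e$-dimensional orthogonal space of odd vectors of weight $1/2$.
The orthogonal group $O(e)$ acts on $F_e$, and its kernel on $F_e^+$ is $\{\pm1\}$.
The VOA $F_e^+$ is strongly rational, with weight one space $\fso_e$; for $e=3$ this is $\fsl_2$ of level $2$.
Its irreducible modules other than $F_e^\pm$ have lowest weight $e/16$.
So $F_e^-$ is the only irreducible module of lowest weight $1/2$ if $e\neq8$.
If $e=8$ there are three, and triality permutes them transitively.

Let $V=V_{A_1}$ and let $J$ be its irreducible module of lowest weight $1/4$.
Then $V\otimes V\cong F_4^+$ and $J\otimes J\cong F_4^-$.
The reflection ${\rm diag}(1,1,1,-1)$ exchanges the two simple ideals of $\fso_4$, so we may identify it with the flip.
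Hence
\begin{equation}\label{EA1}
\begin{aligned}
(V\otimes V)^+&\cong F_3^+\otimes F_1^+,&(V\otimes V)^-&\cong F_3^-\otimes F_1^-,\\
(J\otimes J)^+&\cong F_3^-\otimes F_1^+,&(J\otimes J)^-&\cong F_3^+\otimes F_1^-.
\end{aligned}
\end{equation}

\subsection{Extra automorphisms of permutation orbifolds}\label{Sextra}
We write $G=\Z_\ell\wr K$ if $G$ is conjugate in $S_n$ to the imprimitive wreath product of $\Z_\ell$ with a transitive group $K$ of degree $n/\ell\ge1$.
For $\ell=2,3$ the base group $\Z_\ell^{n/\ell}$ is generated by all the $\ell$-cycles in $G$, so it depends only on $G$.

For a two-element subset $B$ of $\Omega_n$, let $t_B$ be the transposition of $B$.
A {\it linked pairing} of $G$ is a pair $(\Pi,\pi)$ such that
\begin{enumerate}[(i)]
\item $\Pi$ is a $G$-invariant partition of $\Omega_n$ into two-element subsets;
\item $\pi$ is a fixed-point free permutation of $\Pi$ commuting with $G$;
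\item $t_Bt_{\pi(B)}\in G$ for all $B\in\Pi$.
\end{enumerate}
Let $a(G)$ be the number of linked pairings of $G$, and set
\begin{equation}\label{Eiota}
\iota(V,G)=\begin{cases}
2&\text{if $V\cong F_e^+$ $(e\neq8)$ or $V_{E_8}$, and $G=\Z_2\wr K$},\\
4&\text{if $V\cong F_8^+$ and $G=\Z_2\wr K$},\\
3&\text{if $V\cong V_{A_2}$ and $G=\Z_3\wr K$},\\
1+a(G)&\text{if $V\cong V_{A_1}$},\\
1&\text{otherwise}.
\end{cases}
\end{equation}

\begin{pro}\label{Plower}
We have $|Q_{V,G}|\ge\iota(V,G)$.
\end{pro}
\begin{proof}
First let $G=\Z_\ell\wr K$ and $k=n/\ell$.
Set $P=(V^{\otimes\ell})^{\Z_\ell}$, so that $A=(P^{\otimes k})^K$.
For $\sigma\in\Aut(P)$, the automorphism $\sigma^{\otimes k}$ preserves $A$.
Suppose that its restriction to $A$ extends to $g\in\Aut(U)$.
The subalgebra $P^{\otimes k}$ is a sum of isotypic components of the $A$-module $U$, and its class is fixed by this restriction.
Hence $g$ preserves $P^{\otimes k}$, and agrees there with $\sigma^{\otimes k}$ up to an element of $K$.
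So $\sigma^{\otimes k}$ extends to $U$, and $\sigma$ fixes the class of the $P$-module $V^{\otimes\ell}$.
This shows that $|Q_{V,G}|\ge|Q_{V,\Z_\ell}|$.
Thus we may assume $G=\Z_\ell$ in the first three cases of (\ref{Eiota}).

Let $V=F_e^+$ and $J=F_e^-$.
The group $O(2)$ acts on $F_{2e}$ through $\C^e\otimes\C^2$.
Then $P$ is the fixed-point subalgebra of the dihedral group of the eight signed permutation matrices, and $V\otimes V$ is that of its diagonal subgroup.
The rotation through $45^\circ$ normalizes the dihedral group and exchanges its two four-subgroups.
So it carries $V\otimes V$ to $P\oplus(J\otimes J)^-$, which gives a second element of the orbit.
If $e=8$, triality gives two more.

Let $V=V_{E_8}$ and let $T$ be the part of integral weight of $T_{(12)}$.
By \cite{EMS}, $P\oplus T$ is a holomorphic VOA of central charge $16$.
Its weight one space contains $P_1\cong\mathfrak e_8$, so it is isomorphic to $V\otimes V$ by Lemma \ref{LBDM} (1).
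The involution with fixed points $P$ exchanges the two simple ideals, since $P_1$ is simple.
Hence it is conjugate to the flip, and the class of $P\oplus T$ belongs to the orbit.

Let $V=V_{A_2}$.
Then $V_{E_6}=V^{\otimes3}\oplus J^{\otimes3}\oplus(J^*)^{\otimes3}$ with $h(J)=1/3$.
Let $z$ be an automorphism of order $3$ defined by this grading.
The cyclic permutation of $A_2^3$ is an isometry of $E_6$, and it has a lift $g$ of order $3$ commuting with $z$.
We identify the tensor factors by means of $g$, so that $P=V_{E_6}^{\langle g,z\rangle}$.
On $J^{\otimes3}$ the elements $gz^i$ act as the cyclic permutation multiplied by the three cube roots of unity.
The eigenspaces of the cyclic permutation on $(\C^3)^{\otimes3}$ have dimensions $11,8,8$.
Hence two of the elements $gz^i$ have a fixed-point Lie algebra of dimension $8+8+8=24$.
Such an element $g'$ is conjugate to $z$ by \cite[Theorem 8.6]{Ka}, so $V_{E_6}^{g'}\cong V^{\otimes3}$.
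Since $P_1$ is simple, $z$ permutes these new tensor factors cyclically.
So the two $P$-modules $V_{E_6}^{g'}$ belong to the orbit.
By Proposition \ref{Porb} (2) they and $V^{\otimes3}$ are pairwise non-isomorphic.

Finally let $V=V_{A_1}$ and let $(\Pi,\pi)$ be a linked pairing.
Consider $F_{2n}$, with one summand $\C^3\oplus\C$ of $\C^{2n}$ for each $B\in\Pi$.
Let $z_B$ act as $-1$ on this summand, let $t_B$ act as $-1$ on its last coordinate, and let $S_{n/2}$ permute the summands.
Set $Z=\langle z_B\mid B\in\Pi\rangle$.
Then $U=F_{2n}^Z$ and $A=F_{2n}^{ZG}$.
Let $\sigma\in O(2n)$ permute the last coordinates according to $\pi$ and fix the others.
Set $N=\langle t_Bt_{\pi(B)}\mid B\in\Pi\rangle\subset G$.
We have
$$\sigma z_B\sigma^{-1}=z_Bt_Bt_{\pi(B)},\qquad \sigma g\sigma^{-1}\in Ng\quad(g\in G).$$
Hence $\sigma$ normalizes $ZG$, and the class of $\sigma(U)$ belongs to $Q_{V,G}$.
Apply Proposition \ref{Porb} (2) to $F_{2n}^+$ and $ZG/\{\pm1\}$.
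The constituents common to $U$ and $\sigma(U)$ are those of $U^N$.
So the class of $\sigma(U)$ differs from that of $U$, and it determines $N$, whose orbits form $\Pi$.
Once $\Pi$ is known, it determines $\sigma Z\sigma^{-1}$ and hence $\pi$.
\end{proof}

\begin{note}
These automorphisms are relatives of the triality of \cite{FLM}, and we claim no novelty for the smallest examples.
For $V=F_1^+$ and $n=2$ the orbifold is one of the VOAs treated in \cite{DG}.
The self-duality of $V_{E_8}^{\otimes2}$ under the flip is well known in the theory of heterotic strings.
\end{note}

\section{Characterization of simple currents of small conformal weight}
In this section, $V$ is strongly rational and $J$ is a simple current with lowest weight $h$ and top space $E$ of dimension $e$.
We study the four-point function of $E$, as is done for parafermion currents in \cite{ZF}.

Normalize the intertwining operator $\Y$ of type $\binom{V}{J^*\,J}$ so that
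$$\Y(w,z)v=z^{-2h}\sum_{j\ge0}m_j(w,v)z^j,\qquad m_j(w,v)\in V_j,\quad m_0(w,v)=\langle w,v\rangle\vac$$
for $w\in E^*$ and $v\in E$.
Define $\Phi(z)\in\End(E\otimes E)[[z]]$ by
$$\langle w_1\otimes w_2,\Phi(z)(v_1\otimes v_2)\rangle=\sum_{j\ge0}\langle w_1,o(m_j(w_2,v_2))v_1\rangle(-z)^j.$$
The commutator formula gives $(a|m_1(w,v))=-\langle w,o(a)v\rangle$ for $a\in V_1$.
Hence
$$\Phi(z)=1+\Theta z+\cdots,\qquad\Theta=\sum_ao(a)\otimes o(a),$$
where $a$ runs over an orthonormal basis of $V_1$.
Let $s$ denote the flip on $E\otimes E$.

\begin{lem}\label{Lpoly}
The series $p(z)=(1-z)^{2h}\Phi(z)$ is a polynomial of degree at most $4h-h(J\boxtimes J)$.
Moreover $p(1-z)=\varepsilon p(z)s$ for some $\varepsilon\in\{\pm1\}$.
\end{lem}
\begin{proof}
Set $\Y'(v,z)a=\exp(zL(-1))Y_J(a,-z)v$.
The matrix coefficients of $z^{-2h}\Phi(z)$ are the functions $f(z)=\langle w_1,\Y'(v_1,1)\Y(w_2,z)v_2\rangle$.
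By \cite{Hu1} they continue analytically to $\C\setminus\{0,1\}$, and intertwining operators satisfy associativity and commutativity.
Since $J^*\boxtimes J\cong V$, the function $f$ is equal near $z=1$ to
$$\langle w_1,Y_J(\Y(w_2,z-1)v_1,1)v_2\rangle$$
times a constant independent of the four vectors.
Up to a constant, this is $f(1-z)$ with $v_1$ and $v_2$ exchanged.
Hence $p$ is entire and satisfies the functional equation with some scalar $\varepsilon$.
Applying it twice gives $\varepsilon^2=1$.
Near infinity, $f$ is a matrix coefficient of a product of intertwining operators with intermediate module $J\boxtimes J$.
So $f(z)=O(z^{-h(J\boxtimes J)})$, which bounds the degree.
\end{proof}

\begin{lem}\label{Lpos}
If $J\not\cong V$ then $h>0$.
\end{lem}
\begin{proof}
Lemma \ref{Lpoly} gives $h(J\boxtimes J)\le4h(J)$.
Applying this to a simple current of least lowest weight, we see that no simple current has negative lowest weight.

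Suppose that $h=0$ and let $r$ be the order of $J$.
The self-braiding of $J$ is $\pm1$, so the $V\otimes V$-module $J\otimes J$ has trivial twist and self-braiding.
Hence $X=\bigoplus_{i=0}^{r-1}(J\otimes J)^{\boxtimes i}$ is a VOA (\cite{HKL,CKL}).
It has no negative weights, so $X_0$ generates a commutative associative algebra with derivation $L(-1)$.
For $0\neq v\in E$, the element $x=v\otimes v$ of $X_0$ is a unit, since $m_0(w,v)\neq0$ for some $w$.
Since $x^r\in\C\vac$, we get $L(-1)x=0$.
So $x$ is a vacuum-like vector, $J\otimes J\cong V\otimes V$, and $J\cong V$.
\end{proof}

\begin{pro}\label{PtypeA}
Suppose that $0<h<1/2$.
Then the center of $V_1$ acts on $E$ by scalars.
If these scalars vanish, then $e\ge2$, $h=(e-1)/2e$, and
$$V\cong V_{A_{e-1}}\otimes R,\qquad J\cong V_{\lambda+A_{e-1}}\otimes R,$$
where $R$ is a VOA and $\lambda$ is a weight of the natural $\fsl_e$-module.
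In particular, no such $J$ exists if $V_1=0$.
\end{pro}
\begin{proof}
Since $\deg p\le1$, we have $p(z)=1-z+\varepsilon zs$ and $\Theta=2h-1+\varepsilon s$.
Contracting one factor of $\Theta$ with traceless matrices shows that the image of $V_1$ in $\End E$ contains $\fsl(E)$.
So the center acts by scalars.
Suppose that they vanish.
Then the partial trace $e(2h-1)+\varepsilon$ of $\Theta$ is zero.
Hence $\varepsilon=1$, $h=(e-1)/2e$ and $e\ge2$.
Now $\Theta=s-1/e$ is the Casimir tensor of $\fsl(E)$ for the trace form.
So the orthogonal complement of the kernel of $V_1\to\End E$ is an ideal $\fsl_e$ of level $1$.
It generates $S=V_{A_{e-1}}$.

Set $S^i=V_{i\lambda+A_{e-1}}$ for $i\in\Z_e$, and write $V=\bigoplus_iS^i\otimes R^i$ and $J=\bigoplus_iS^i\otimes L^i$, where $E\subset S^1\otimes L^1$.
Set $R=R^0$.
As $S\otimes R$ is a cyclic orbifold of $V$, it is strongly rational, and so is $R$.
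The $S\otimes R$-module $X=S^1\otimes L^1$ is irreducible.
The constituents of $\Ind X$ have distinct degrees in $\Z_e$, so $\Ind X$ is irreducible and $\Ind X\cong J$.
Hence $X$ is a simple current, and $L^1$ is a simple current of $R$ with $h(L^1)=h-h(S^1)=0$.
By Lemma \ref{Lpos}, $L^1\cong R$.
Finally $X$ centralizes $V$, whereas $S^1$ centralizes $S^i$ only for $i=0$.
Therefore $R^i=0$ for $i\ne0$.
\end{proof}

\begin{lem}\label{Lsmall}
Suppose that $V_1=0$ and $0<h<3/4$.
Then $e=1$ and
$$\Phi(z)=(1-z)^{-2h}(1-2hz+2hz^2)=1+(3h-2h^2)z^2+\cdots.$$
If $h=1/2$ then $J\boxtimes J\cong V$.
\end{lem}
\begin{proof}
Since $\deg p\le2$, we have $2(p(1)-p(0))=p'(0)+p'(1)$.
As $\Theta=0$, this reads $\varepsilon s-1=h(\varepsilon s-1)$.
So $e=1$, $\varepsilon=1$ and $p(z)=1-2hz+2hz^2$.
For $h=1/2$, Lemma \ref{Lpoly} gives $h(J\boxtimes J)\le0$, and Lemma \ref{Lpos} applies.
\end{proof}

\begin{lem}\label{Lfree}
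Suppose that $J\boxtimes J\cong V$.
\begin{enumerate}[{\rm(1)}]
\item If $h=1/2$, then $V\oplus J$ is a vertex operator superalgebra of the form $F_e\otimes R$ with $R_{1/2}=0$.
\item If $h=1$ and $V_1=0$, then $V\oplus J$ is a strongly rational VOA in which $E$ generates a Heisenberg VOA.
In particular $V_2$ contains $S^2E$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite{CKL}, $X=V\oplus J$ is a vertex algebra or a vertex superalgebra with odd part $J$.

(1) In the first case $E$ generates a $\beta\gamma$-system.
Then $V_1$ contains $\fsl_2$ of level $-1/2$, contrary to Proposition \ref{PLie}.
In the second case $E$ generates $F_e$, which splits off by \cite{GS}.

(2) It suffices to show that $J$ is not odd.
We adapt the trace argument of \cite{DM1}.
If $J$ is odd, then $E$ generates symplectic fermions, whose conformal vector $t\in V_2$ is quasi-primary of central charge $-e$.
The space $X$ is the tensor product of the exterior algebra on the negative modes of $E$ with the joint kernel of the positive modes.
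The operator $o(t)$ is the degree operator of the first factor plus a commuting nilpotent operator.
Let $f(\tau)\neq0$ be the supertrace of $q^{L(0)-c/24}$ on $X$, where $c$ is the central charge of $V$.
Then the supertrace of $(o(t)+e/24)q^{L(0)-c/24}$ is $eE_2(\tau)f(\tau)/24$, where $E_2$ is the Eisenstein series.
By \cite{Zh}, both $f(-1/\tau)$ and $\tau^{-2}E_2(-1/\tau)f(-1/\tau)$ are linear combinations of trace functions of $V$-modules.
So they have a common integral period.
This contradicts $\tau^{-2}E_2(-1/\tau)=E_2(\tau)+6/(\pi i\tau)$.
\end{proof}

\section{Isomorphisms between permutation orbifolds}\label{Siso}
In this section, we compare two presentations of one VOA as a permutation orbifold.
Let $V,W$ be strongly rational and let $G,G'$ be transitive subgroups of $S_n$.
Set $U=V^{\otimes n}$ and $U'=W^{\otimes n}$.
We fix an identification
$$A=U^G=(U')^{G'},$$
and we assume that $U$ and $U'$ are not isomorphic as $A$-modules.
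These assumptions are symmetric, so every statement below also holds with $(V,G)$ and $(W,G')$ exchanged.

The VOAs $V$ and $W$ have the same central charge $c$.
We have $V_1\cong A_1\cong W_1$, and the composite preserves the brackets and the forms.
Set $\mu=1$ if $A_1\ne0$ and $\mu=2$ otherwise.
Then $U_\mu$ is the direct sum of $n$ copies of $V_\mu$, and $V_\mu\cong A_\mu\cong W_\mu$ is non-zero.

\subsection{Reduction to abelian groups}
By Proposition \ref{Porb} (2), $\E_U\cap\E_{U'}$ corresponds to $\Rep(G/N)$ and to $\Rep(G'/N')$ for normal subgroups $N$ of $G$ and $N'$ of $G'$.
By Proposition \ref{Porb} (3), our identification extends to
$$D=U^N=(U')^{N'},$$
and $G$ and $G'$ induce the same automorphism group of $D$.
The only irreducible $D$-module common to $U$ and $U'$ is $D$, because the $A$-constituents of such a module lie in $\E_U\cap\E_{U'}$.
From now on $\E_{U'}$ and $\Ind$ are taken with respect to $D\subset U'$ and $D\subset U$ respectively.

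Let $\Pi$ and $\Pi'$ be the sets of orbits of $N$ and $N'$ on $\Omega_n$; we call their elements {\it blocks}.
Computing $\dim D_\mu$ in two ways, we get $|\Pi|=|\Pi'|$.
So by transitivity all blocks have the same size $d$.
Since $U\not\cong U'$, we have $d\ge2$.
Set $k=n/d$.

\begin{lem}\label{Lab}
The functor $\Ind$ is fully faithful on $\E_{U'}$, and $N'$ is abelian.
If $U'$ does not centralize $U$ as a $D$-module, then $V$ is holomorphic.
\end{lem}
\begin{proof}
For $X,X'\in\E_{U'}$ we have
$$\Hom(\Ind X,\Ind X')\cong\Hom_D(X\boxtimes (X')^*,U)\cong\Hom_D(X,X').$$
So $\Ind$ identifies $\Rep N'$ with a fusion subcategory $\mathcal D$, all of whose simple objects are $N$-stable.

Let $M=M^1\otimes\dots\otimes M^n$ be an untwisted simple object of $\mathcal D$.
If $M^i$ is not a simple current, then $M\boxtimes M^*$ has an irreducible constituent which differs from $V$ exactly in the $i$-th factor.
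This constituent is not $N$-stable.
Hence $M$ is invertible.

Suppose that $\mathcal D$ contains a $g$-twisted simple object $T$ with $g\neq1$.
Let $L\not\cong V$ be an irreducible $V$-module, and let $L^{(i)}$ be the $U$-module with $L$ in the $i$-th factor and $V$ elsewhere.
The crossed braiding gives $L^{(i)}\boxtimes T\cong L^{(j)}\boxtimes T$ for some $i\neq j$ in the same cycle of $g$.
Hence $(L^{(j)})^*\boxtimes L^{(i)}$ occurs in $T\boxtimes T^*$, and it is $N$-stable.
This forces $d=2$.
But then $N'$ is abelian, since its orbits have size $2$.
So $T\boxtimes T^*\cong U$, a contradiction.
Thus $V$ is holomorphic.
Since $T\boxtimes T^*$ is untwisted, $T$ is invertible.

In all cases the simple objects of $\mathcal D$ are invertible, so $N'$ is abelian.
\end{proof}

We say that we are in the {\it untwisted case} if $U'$ centralizes $U$ as a $D$-module, and in the {\it twisted case} otherwise.

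For a character $\chi$ of $N'$, let $U'_\chi$ be the corresponding eigenspace of $U'$.
On a block $B'\in\Pi'$ the group $N'$ acts through a regular group of order $d$.
We say that the $d-1$ non-trivial characters of this quotient {\it belong to} $B'$.
Let $\nu(\chi)$ be the number of blocks to which $\chi$ belongs, and call $\chi$ {\it basic} if $\nu(\chi)>0$.
The basic characters generate the character group of $N'$.
Hence $N$ and the $D$-modules $U'_\chi$ with $\chi$ basic determine the class of the $A$-module $U'$.
The classes of these $D$-modules are permuted by $G'$, and therefore by $G$.
For basic $\chi$ we have
\begin{equation}\label{Edim}
h(U'_\chi)=\mu,\qquad\dim(U'_\chi)_\mu=\nu(\chi)\dim V_\mu.
\end{equation}

\subsection{The twisted case}
\begin{pro}\label{Ptw}
In the twisted case $V\cong V_{E_8}$ and $G=\Z_2\wr K$, and there is at most one possibility for the class of the $A$-module $U'$.
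\end{pro}
\begin{proof}
By Lemma \ref{Lab}, $V$ is holomorphic, and for basic $\chi$ we have $\Ind U'_\chi\cong T_g$ with $1\neq g\in N$.
By Lemma \ref{LBDM} and (\ref{Edim}), $c/16\le h(T_g)\le\mu$.
So $c\le32$ and $\dim V_\mu>1$.
As the top space of $T_g$ is one-dimensional, we get $h(T_g)<\mu$.

If $\mu=2$, then $c=24$ and $g$ is a transposition.
In this case $(T_g)_2=0$ because $V_1=0$, a contradiction.
So $\mu=1$, $c=8$, and $g$ is a transposition or a $3$-cycle.
For a $3$-cycle the weights lie in $8/9+\frac13\Z$ and are not integers.
Hence $g$ is a transposition.

The $G$-conjugates of $g$ lie in the abelian group $N$, so their supports partition $\Omega_n$.
Thus $G=\Z_2\wr K$.
The base group is self-centralizing, so it equals $N$.
Since $\dim(T_g)_1=248$, we have $\nu(\chi)=1$, and $U'_\chi$ is the $D$-submodule of $T_g$ generated by $(T_g)_1$.
So the $k$ basic characters correspond to the $k$ transpositions in $G$, and all the modules $U'_\chi$ are determined.
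\end{proof}

\subsection{The untwisted case}
We now assume that $U'$ centralizes $U$.
Then $\tilde U=U\boxtimes U'$ is a commutative algebra in the category of $D$-modules, hence a VOA (\cite{HKL}).
The group $N\times N'$ acts on it, with $\tilde U^{N'}=U$ and $\tilde U^N=U'$.
As a $U$-module, $\tilde U$ is the direct sum of the $N$-stable simple currents
$$M_\chi=\Ind U'_\chi=\bigotimes_{B\in\Pi}J_{\chi,B}^{\otimes d},$$
where $J_{\chi,B}$ is a simple current of $V$ placed in the factors indexed by $B$.
By Lemma \ref{Lab}, $\chi\mapsto M_\chi$ is an injective group homomorphism, and $U'_\chi$ occurs exactly once in $M_\chi$ and in no other $M_{\chi'}$.
The {\it support} of $\chi$ is the set of blocks $B$ with $J_{\chi,B}\not\cong V$.

Let $N$ act on $M_\chi$ by permuting the tensor factors.
Its $|N|$ eigenspaces are non-zero $D$-submodules, and $M_\chi$ has length $|N|$ over $D$.
So $U'_\chi$ is one of these eigenspaces.
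For basic $\chi$, it follows from (\ref{Edim}) and Lemma \ref{Lpos} that
\begin{equation}\label{Ewt}
h(M_\chi)=d\sum_{B\in\Pi}h(J_{\chi,B})\in\{1,\mu\}.
\end{equation}

We consider three types of basic characters $\chi$.
When the support is a single block $B$, we write $J=J_{\chi,B}$, and $E$ for its top space of dimension $e$.
\begin{enumerate}[(I)]
\item $d=2$, $\nu(\chi)=1$, and the support is one block.
Either $h(J)=1/2$, with $V_1\cong\fso_e$ if $e\ge2$ and $\dim V_1\le1$ if $e=1$; or $\mu=2$, $h(J)=1$ and $(U'_\chi)_2=S^2E\cong V_2$.
\item $d=3$, $V_1\cong\fsl_3$ has level $1$, the support is one block, and $h(J)=1/3$.
\item $d=2$, $V_1\cong\fsl_2$ has level $1$, and the support consists of two blocks, both with $h(J_{\chi,B})=1/4$.
\end{enumerate}
We note that $d=2$ implies $\chi^2=1$, and hence $J_{\chi,B}\boxtimes J_{\chi,B}\cong V$.

\begin{lem}\label{Lmu1}
If $\mu=1$ then every basic character $\chi$ is of type {\rm(I)}, {\rm(II)} or {\rm(III)}.
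\end{lem}
\begin{proof}
We have $D_1=\bigoplus_{B\in\Pi}\g_B=\bigoplus_{B'\in\Pi'}\g'_{B'}$, where $\g_B$ and $\g'_{B'}$ are the diagonal copies of $V_1$ and $W_1$.
By (\ref{Ewt}), $(U'_\chi)_1$ is an eigenspace of $N$ in the top space of $M_\chi$.
On the other hand,
\begin{equation}\label{Ead}
(U'_\chi)_1\cong\bigoplus_{B'}\g'_{B'}\quad\text{as $D_1$-modules},
\end{equation}
where $B'$ runs over the blocks to which $\chi$ belongs.
In particular the center of $D_1$ acts trivially on it.

Suppose first that $h(J_{\chi,B})\ge1/2$ for some $B$.
Then $d=2$, the support is $\{B\}$ and $h(J)=1/2$.
By Lemma \ref{Lfree} (1), $V_1=\fso_e\oplus R_1$.
The space $(U'_\chi)_1$ is $S^2E$ or $\Lambda^2E$.
If $e=1$, then (\ref{Edim}) gives $\nu(\chi)=\dim V_1=1$.
If $e\ge2$, then $S^2E$ has a non-zero weight which is not a root of $\fso_e$, so it is excluded by (\ref{Ead}).
Hence $\nu(\chi)=1$ and $V_1=\fso_e$.
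Thus $\chi$ is of type (I).

In the remaining cases Proposition \ref{PtypeA} applies to each block in the support.
So $h(J_{\chi,B})=(e_B-1)/2e_B$ with $e_B\ge2$.
By (\ref{Ewt}), either the support is one block and $(d,e_B)=(4,2)$ or $(3,3)$, or it consists of two blocks with $d=2$ and $e_B=2$.

Let the support be $\{B\}$.
Then $D_1$ acts on the top space of $M_\chi$ through one ideal $\fsl_e$ of $\g_B$.
By (\ref{Ead}), $\chi$ belongs to only one block $B'$, and $[\g'_{B'},\g'_{B'}]=[\g_B,\g_B]\cong\fsl_e$.
So $B'$ determines $B$.
If $d=4$, then $J$ is also determined, by Proposition \ref{PtypeA}.
Hence the three characters belonging to $B'$ give the same $M_\chi$, which is impossible.
If $d=3$, the eigenspaces in $E^{\otimes3}$ are $S^3E\oplus\Lambda^3E$ for the trivial character and the adjoint module for each of the other two.
So $V_1\cong\fsl_3$, and $\chi$ is of type (II).

Let the support be $\{B_1,B_2\}$, and let $\psi_i$ be the sign character of $N$ on $B_i$.
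Write ${\bf3}$ and ${\bf1}$ for the adjoint and trivial $\fsl_2$-modules.
The top space of $M_\chi$ is the sum of ${\bf3}\otimes{\bf3}$, ${\bf1}\otimes{\bf3}$, ${\bf3}\otimes{\bf1}$ and ${\bf1}\otimes{\bf1}$, on which $N$ acts by $1$, $\psi_1$, $\psi_2$ and $\psi_1\psi_2$.
By (\ref{Ead}), $(U'_\chi)_1$ is a non-trivial module not containing ${\bf3}\otimes{\bf3}$.
So it is ${\bf1}\otimes{\bf3}$, ${\bf3}\otimes{\bf1}$ or their sum, and $V_1\cong\fsl_2$ or $\fsl_2\oplus\fsl_2$.
In the former case $\chi$ is of type (III).
In the latter case $\psi_1=\psi_2$, so this character of $N$ belongs to two blocks.
But we have just seen that $\nu=1$ for all basic characters of $N'$ when $d=2$ and $V_1\cong\fsl_2\oplus\fsl_2$.
By symmetry the same holds for $N$, a contradiction.
\end{proof}

\begin{lem}\label{Lmu2}
If $\mu=2$ then every basic character $\chi$ is of type {\rm(I)}.
\end{lem}
\begin{proof}
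By Proposition \ref{PtypeA}, $h(J_{\chi,B})\ge1/2$ on the support.
By (\ref{Ewt}), the possibilities for $d$ and these weights are
$$(2;\tfrac12),\quad(2;1),\quad(2;\tfrac12,\tfrac12),\quad(3;\tfrac23),\quad(4;\tfrac12).$$
In the first case $V\oplus J=F_1\otimes R$ with $R_1=0$.
So $\dim(U'_\chi)_2=\dim J_{3/2}=1+\dim R_{3/2}\le\dim V_2$, and $\nu(\chi)=1$.
In the second case $(U'_\chi)_2$ is $S^2E$ or $\Lambda^2E$, while $S^2E\subset V_2$ by Lemma \ref{Lfree} (2).
So $\nu(\chi)=1$ and $(U'_\chi)_2=S^2E\cong V_2$.

Let us exclude the other three cases.
By Lemma \ref{Lsmall}, $(M_\chi)_2$ is one-dimensional.
So $\chi$ belongs to one block $B'$, and $\dim V_2=\dim W_2=1$.
Let $\omega_i$ and $\omega'_j$ be the conformal vectors of the factors of $U$ and $U'$, and set $\omega'=\sum_{j\in B'}\omega'_j$.
The top spaces of $U'_\chi$ and $U'_{\chi^{-1}}$ are spanned by $u=\sum_{j\in B'}\zeta_j\omega'_j$ and $\bar u=\sum_{j\in B'}\zeta_j^{-1}\omega'_j$, where the $\zeta_j$ are roots of unity.
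Hence
$$z^4Y(\bar u,z)u=\frac{dc}{2}\vac+2\omega'z^2+L(-1)\omega'z^3+\cdots.$$
The product of $\tilde U$ restricts to a non-zero intertwining operator of $U$-modules.
So the left-hand side is also a non-zero multiple of
$$\bigotimes_{i\in I}(\vac+m_2^{(i)}z^2+m_3^{(i)}z^3+\cdots),$$
where $I$ is the union of the blocks in the support and the $m_j^{(i)}$ are as in Section 2.
By Lemma \ref{Lsmall}, $m_2^{(i)}$ is a non-zero multiple of $\omega_i$.
Comparing coefficients and using $\omega'_{(1)}\omega'=2\omega'$, we obtain
$$c\neq0,\qquad\omega'=\sum_{i\in I}\omega_i,\qquad m_3^{(i)}=\tfrac12L(-1)m_2^{(i)}.$$
The central charge of $\omega'$ gives $|I|=d$, which excludes $(2;\frac12,\frac12)$.
The last equation shows that $z^2$ and $z^3$ have the same coefficient in $\Phi(z)$.
For $h=2/3$ these coefficients are $10/9$ and $116/81$, which excludes $(3;\frac23)$.

In the case $(4;\frac12)$, Lemmas \ref{Lsmall} and \ref{Lfree} (1) give $V\oplus J=F_1\otimes R$, and $\dim V_2=1$ forces $R=\C\vac$.
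So $J=F_1^-$.
Since $I$ is determined by $\omega'$, the three characters belonging to $B'$ give the same $M_\chi$, which is impossible.
\end{proof}

The type is decided by $d$ and by $V_1$ with its form.
Hence all basic characters of $N'$ and of $N$ have the same type.

\begin{pro}\label{PI}
In type {\rm(I)}, $V\cong F_e^+$ and $G=\Z_2\wr K$.
There is at most one possibility for the class of the $A$-module $U'$ if $e\ne8$, and there are at most three if $e=8$.
\end{pro}
\begin{proof}
There are $k$ basic characters, and $G$ is transitive on $\Pi$.
So each block is the support of exactly one of them, and $G$ permutes them transitively.
Hence $|N'|=2^k$, and by symmetry $|N|=2^k$.
Thus $G=\Z_2\wr K$ with base group $N$, and
$$D=((V\otimes V)^+)^{\otimes k}=((W\otimes W)^+)^{\otimes k}.$$
Since $\ch_V(q)^2+\ch_V(q^2)$ determines $\ch_V$ recursively, we get $\ch_V=\ch_W$.

Let $\chi$ be basic.
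Then $U'_\chi=(W\otimes W)^-\otimes((W\otimes W)^+)^{\otimes(k-1)}$.
As an eigenspace in $M_\chi$ it is $(J\otimes J)^\pm\otimes((V\otimes V)^+)^{\otimes(k-1)}$, because a factor $(V\otimes V)^-$ would make the lowest weight exceed $\mu$.
Therefore
\begin{equation}\label{Echar}
\ch_J(q)^2\pm\ch_J(q^2)=\ch_V(q)^2-\ch_V(q^2).
\end{equation}

Suppose that $h(J)=1$.
Then the sign is $+$.
Since $V_2=S^2E$, the conformal vector of $V\oplus J$ is that of the Heisenberg VOA generated by $E$.
By Proposition \ref{PLie}, $V\oplus J$ is a conformal extension of a lattice VOA, so it is itself a lattice VOA $V_L$ of rank $e$.
The involution fixing $V$ acts as $-1$ on $E$.
Hence
$$\ch_V+\ch_J=\theta_L(q)\prod_{m\ge1}(1-q^m)^{-e},\qquad\ch_V-\ch_J=\prod_{m\ge1}(1+q^m)^{-e},$$
where $\theta_L$ is the theta series.
Now (\ref{Echar}) gives $\theta_L(q)=\theta_L(q^2)$, which is impossible.

So $h(J)=1/2$ and $V\oplus J=F_e\otimes R$.
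With $r_j=\dim R_j$ we have
\begin{align*}
\dim V_1&=\tbinom e2+r_1,\qquad\dim J_{3/2}=e+\tbinom e3+er_1+r_{3/2},\\
\dim V_2&=e^2+\tbinom e4+\tbinom e2r_1+er_{3/2}+r_2.
\end{align*}
The coefficient of $q^2$ in (\ref{Echar}) gives $e\dim J_{3/2}=\dim V_2+\binom{\dim V_1}{2}$, which simplifies to $r_2=er_1-\binom{r_1}2$.
By the definition of type (I), $e=1$ or $r_1=0$.
Hence $r_2\le r_1$.
If $R\ne\C\vac$, then $R_2$ contains $L(-1)R_1$ and the conformal vector of $R$.
The operator $L(1)$ is injective on the former and kills the latter, so $r_2>r_1$.
Therefore $R=\C\vac$ and $V=F_e^+$.

The coefficient of $q$ in (\ref{Echar}) now shows that the sign is $-$.
So the class of $U'$ is determined by the irreducible module $J$ of lowest weight $1/2$.
\end{proof}

\begin{lem}\label{Llat}
In type {\rm(II)}, $V\cong V_{A_2}$.
In type {\rm(III)}, $V\cong V_{A_1}$.
\end{lem}
\begin{proof}
Let $S=V_{A_2}$ or $V_{A_1}$ respectively.
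By Proposition \ref{PtypeA}, $V=S\otimes R$ and $W=S\otimes R'$ with $R_1=R'_1=0$.
Since the basic characters generate, every $J_{\chi,B}$ is the tensor product of an $S$-module with $R$.
Hence $\tilde U=X\otimes R^{\otimes n}$, where $X$ is a simple current extension of $S^{\otimes n}$, and thus a lattice VOA.

The semisimple subalgebra $U'_1$ of $\tilde U_1=X_1$ has full rank.
So a Cartan subalgebra $\mathfrak t$ of $U'_1$ is conjugate under $\Aut(X)$ to the standard Cartan subalgebra of $X_1$.
It follows that the commutant of $\mathfrak t$ in $\tilde U$ is $R^{\otimes n}$, which lies in $U$.
Hence $N'$ fixes $(R')^{\otimes n}$ pointwise.
As $N'$ permutes its factors non-trivially, $R'=\C\vac$.
By symmetry $R=\C\vac$.
\end{proof}

\begin{pro}\label{PII}
In type {\rm(II)}, $G=\Z_3\wr K$, and there are at most two possibilities for the class of the $A$-module $U'$.
\end{pro}
\begin{proof}
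By the proof of Lemma \ref{Lmu1}, each block $B$ is the support of exactly two basic characters $\chi$ and $\chi^{-1}$.
Moreover $U'_\chi$ is the $\psi$-eigenspace of $M_\chi$, where $\psi$ is one of the two characters of $N$ belonging to $B$.
So $|N'|=3^k$, and by symmetry $|N|=3^k$.

Suppose that $g\in G$ preserves $B$ and acts on it as a transposition.
Then $U'_\chi\circ g$ is the $\psi^{-1}$-eigenspace of $M_\chi$, and it lies in $\E_{U'}$.
This is impossible, since only one constituent of $M_\chi$ lies in $\E_{U'}$.
Hence $G=\Z_3\wr K$ with base group $N$.

Fix $B$, and fix $\chi$ by prescribing $J_{\chi,B}$.
The modules for the other basic characters are obtained from $U'_\chi$ by $G$-conjugation and duality.
So the choice of $\psi$ determines the class of $U'$.
\end{proof}

\begin{pro}\label{PIII}
In type {\rm(III)}, there are at most $a(G)$ possibilities for the class of the $A$-module $U'$.
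\end{pro}
\begin{proof}
For $B\in\Pi$, the simple ideal $\g_B$ of $D_1$ equals $\g'_{B'}$ for a unique $B'\in\Pi'$.
Let $\chi_B$ be the character belonging to $B'$.
By (\ref{Ead}), its support is $\{B,\pi(B)\}$ for some block $\pi(B)\neq B$.
The map $\pi$ commutes with the transitive action of $G$ on $\Pi$, so it is a permutation.

Set $P=(V\otimes V)^+$, so that $P^{\otimes k}\subset D$, and let $J$ be as in (\ref{EA1}).
By (\ref{Ead}), $U'_{\chi_B}$ contains the $P^{\otimes k}$-module $X_B$ with $(J\otimes J)^+$ at $B$, $(J\otimes J)^-$ at $\pi(B)$, and $P$ elsewhere.
Let $C$ be a cycle of $\pi$.
Each block of $C$ lies in the support of $\chi_B$ for exactly two $B\in C$, so $\prod_{B\in C}\chi_B=1$.
Since $U'$ is simple, the fusion product of the $X_B$, $B\in C$, occurs in $D=U^N$.
By (\ref{EA1}), this product has $(V\otimes V)^-$ at the blocks of $C$ and $P$ elsewhere.
So each element of $N$ moves the points of an even number of blocks of $C$.
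This means that $N$ is contained in $N_\pi=\langle t_Bt_{\pi(B)}\mid B\in\Pi\rangle$.

The modules $M_{\chi_B}$ generate a group isomorphic to $N_\pi$.
Hence $|N|\le|N_\pi|=|N'|$, and equality holds by symmetry.
Thus $N=N_\pi$, and $(\Pi,\pi)$ is a linked pairing.
It determines $N$ and the modules $U'_{\chi_B}$, which are generated by the $X_B$.
\end{proof}

\section{The orbit of the isomorphism class of $V^{\otimes n}$}
In this section, we combine the upper bounds of Section \ref{Siso} with the automorphisms of Section \ref{Sextra}.

Fix $V$ and $G$.
Let $Q'_{V,G}$ be the set of classes of $A$-modules $W^{\otimes n}$ arising from all isomorphisms $A\cong(W^{\otimes n})^{G'}$, where $W$ is strongly rational and $G'$ is a transitive subgroup of $S_n$.

\begin{pro}\label{Porbit}
We have $Q_{V,G}=Q'_{V,G}$, and this set has $\iota(V,G)$ elements.
\end{pro}
\begin{proof}
Taking $(W,G')=(V,G)$, we see that $Q_{V,G}\subset Q'_{V,G}$.
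By Lemmas \ref{Lmu1} and \ref{Lmu2}, a class in $Q'_{V,G}$ other than that of $U$ comes from the twisted case or from one of the types (I), (II), (III).
These four cases lead to mutually non-isomorphic VOAs $V$.
So Lemma \ref{Llat} and Propositions \ref{Ptw}, \ref{PI}, \ref{PII} and \ref{PIII} give $|Q'_{V,G}|\le\iota(V,G)$.
Proposition \ref{Plower} completes the proof.
\end{proof}

Together with Lemma \ref{Lstab}, this proves our main theorem.

\begin{thm}\label{Tmain}
Let $V\neq\C\vac$ be a strongly rational VOA and let $G$ be a transitive subgroup of $S_n$.
Then $H_{V,G}$ has index $\iota(V,G)$ in $\Aut((V^{\otimes n})^G)$, where $\iota(V,G)$ is given by {\rm(\ref{Eiota})}.
In particular, extra automorphisms exist if and only if one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $V\cong F_e^+$ $(e\ge1)$ or $V\cong V_{E_8}$, and $G=\Z_2\wr K$.
\item $V\cong V_{A_2}$ and $G=\Z_3\wr K$.
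\item $V\cong V_{A_1}$ and $G$ has a linked pairing.
\end{enumerate}
The non-trivial cosets are represented by the automorphisms obtained in the proof of Proposition \ref{Plower}.
\end{thm}

\section{The shape of the automorphism group}
In this section, we express $H_{V,G}$ in terms of $V$ and $G$, and we solve the isomorphism problem.
We call a VOA different from $\C\vac$ {\it indecomposable} if it is not a tensor product of two such VOAs.

\begin{lem}\label{Lfac}
A strongly rational VOA $U$ is the tensor product of finitely many indecomposable subalgebras, and the set of these subalgebras is unique.
\end{lem}
\begin{proof}
Each factor contributes to $\dim U_2$, so a factorization exists.
Let $U=X\otimes X'=Z\otimes Z'$.
We claim that $Z=(Z\cap X)\otimes(Z\cap X')$.

By Proposition \ref{PLie}, the weights in $U$ of a Cartan subalgebra of $U_1$ generate a positive-definite lattice of full rank.
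Each of the two factorizations splits $U_1$ into two ideals and this lattice into two orthogonal summands.
A positive-definite lattice is an orthogonal sum of indecomposable sublattices in only one way (\cite{Ei}).
Hence the projection of $U_1$ onto $Z'_1$ preserves $X_1$ and $X'_1$.

Write the conformal vector of $Z'$ as $t=x+m+x'$ with $x\in X_2$, $m\in X_1\otimes X'_1$ and $x'\in X'_2$.
The projection above is $o(t)$, and its component from $X_1$ to $X'_1$ is the contraction with $m$.
So $m=0$ and $o(t)=o(x)\otimes1+1\otimes o(x')$.
The operator $o(t)$ is diagonalizable on $U$, with non-negative eigenvalues and kernel $Z$.
Its restrictions to $X$ and $X'$ are $o(x)$ and $o(x')$.
So its kernel is the tensor product of their kernels, which proves the claim.

By the claim, an indecomposable tensor factor of $U$ is contained in one factor of any given factorization into indecomposables.
Applying the claim with the roles reversed, we see that it equals this factor.
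\end{proof}

\begin{pro}\label{Pnorm}
Let $V\cong\bigotimes_iX_i^{\otimes m_i}$, where the $X_i$ are indecomposable and pairwise non-isomorphic.
Then
$$N_{\Aut(V^{\otimes n})}(G)=\Bigl(\prod_i\bigl(\Aut(X_i)\times C_{S_n}(G)\bigr)\wr S_{m_i}\Bigr)N_{S_n}(G).$$
In particular $H_{V,G}\cong\Aut(V)\times N_{S_n}(G)/G$ if $V$ is indecomposable or $C_{S_n}(G)=1$.
\end{pro}
\begin{proof}
By Lemma \ref{Lfac}, $\Aut(V^{\otimes n})=\prod_i\Aut(X_i)\wr S_{nm_i}$.
As a $G$-set, the set of factors isomorphic to $X_i$ consists of $m_i$ copies of $\Omega_n$.
So the group in parentheses is the centralizer of $G$.
An element of the normalizer induces an automorphism of $G$ which preserves the conjugacy class of the point stabilizers.
Such an automorphism is induced by an element of $N_{S_n}(G)$.
\end{proof}

\begin{thm}\label{Tiso}
Let $V,W\ne\C\vac$ be strongly rational VOAs and let $G,G'$ be transitive subgroups of $S_n$.
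Then $(V^{\otimes n})^G\cong(W^{\otimes n})^{G'}$ if and only if $V\cong W$ and $G$ is conjugate to $G'$ in $S_n$.
\end{thm}
\begin{proof}
Suppose that the orbifolds are isomorphic.
By Proposition \ref{Porbit}, we can choose the isomorphism so that $V^{\otimes n}$ and $W^{\otimes n}$ are isomorphic modules.
By Proposition \ref{Porb} (3) it extends to an isomorphism $V^{\otimes n}\to W^{\otimes n}$ carrying $G$ to $G'$.
By Lemma \ref{Lfac}, this gives an equivariant bijection between the sets of indecomposable factors.
Counting the factors gives $V\cong W$.
The point stabilizers of $G$ correspond to those of $G'$, so the groups are conjugate.
The converse is clear.
\end{proof}

\section{Examples}
In this section, we specialize Theorem \ref{Tmain} and Proposition \ref{Pnorm} to the most familiar cases.

\subsection{Symmetric and cyclic orbifolds}
For $n\ge3$ the group $S_n$ satisfies none of (a), (b), (c), and its center is trivial.

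\begin{cor}
For every strongly rational VOA $V$ and every $n\ge3$, we have $\Aut((V^{\otimes n})^{S_n})\cong\Aut(V)$.
\end{cor}

The regular cyclic group $\Z_n$ has the form $\Z_\ell\wr K$ only for $n=\ell$.
It contains a product of two disjoint transpositions only for $n=4$, and $a(\Z_4)=1$.

\begin{cor}
The cyclic orbifold $(V^{\otimes n})^{\Z_n}$ has extra automorphisms if and only if $(V,n)$ is one of
$$(F_e^+,2),\qquad(V_{E_8},2),\qquad(V_{A_2},3),\qquad(V_{A_1},4).$$
For all other pairs with $V$ indecomposable, its automorphism group is $\Aut(V)\times\Z_n^\times$.
\end{cor}

\subsection{The moonshine module}
The moonshine module $V^\natural$ has the Monster $\mathbb M$ as its automorphism group (\cite{FLM}).
A tensor factor of $V^\natural$ different from $\C\vac$ is holomorphic with zero weight one space, so its central charge is at least $24$ by Lemma \ref{LBDM} (1).
Hence $V^\natural$ is indecomposable.

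\begin{cor}
For every transitive subgroup $G$ of $S_n$, we have
$$\Aut\bigl(((V^\natural)^{\otimes n})^G\bigr)\cong\mathbb M\times N_{S_n}(G)/G.$$
\end{cor}

\end{document}
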